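\documentclass[a4paper,oneside,11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}
\newtheorem{question}[de]{Question}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ab}{\mathcal{A}b}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\let\rk\relax
\let\endrk\relax
\newtheorem{remark}[de]{Remark}
\newcommand{\rank}{\mathrm{rk}}

\title{The strong Tits alternative for automorphism groups\\ of free products and of hyperbolic groups}
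\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=G_1\ast\dots\ast G_k\ast F_N$ be a countable free product, with $k+N\ge 2$. We show that every subgroup of its relative outer automorphism group either contains a rank two free subgroup, or virtually embeds into $\Z^r\times\prod_i\big(G_i^{d_i-1}\rtimes\Aut(G_i)\big)$, where $r+\sum_i d_i\le 2(k+N)-2$. This gives a necessary and sufficient condition for the Tits alternative, relative to classes of groups that need not be stable under extensions, and answers a question of Horbez. We then extend the method to splittings over finite groups. As an application, if $G$ is any hyperbolic group, then every subgroup of $\Out(G)$ or $\Aut(G)$ is either finitely generated and virtually abelian, or contains a rank two free subgroup.
\end{abstract}

\section*{Introduction}

By a theorem of Tits \cite{Tit72}, a linear group in characteristic zero with no nonabelian free subgroup is virtually solvable. The same is true of subgroups of mapping class groups (Ivanov \cite{Iva84}, McCarthy \cite{McC85}) and of $\Out(F_N)$ (Bestvina, Feighn and Handel \cite{BFH00,BFH05}). In these two cases more is known, since solvable subgroups are finitely generated and virtually abelian \cite{BLM83,BFH04,Ali02}.

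\begin{de}
A group is \emph{small} if it has no rank two free subgroup. A group \emph{satisfies the Tits alternative relative to} a class $\C$ if all its small subgroups belong to $\C$. We speak of the \emph{Tits alternative} when $\C$ is the class of virtually solvable groups, and of the \emph{strong Tits alternative} when $\C$ is the class of virtually abelian groups.
\end{de}

Let $G=G_1\ast\dots\ast G_k\ast F_N$, where the $G_i$ are nontrivial countable groups and $F_N$ is free of rank $N$. Let $\F=\{[G_1],\dots,[G_k]\}$ be the set of conjugacy classes of the factors. We write $\Out(G,\F)$ for the group of outer automorphisms preserving each $[G_i]$, and $\Out(G,\F^{(t)})$ for the subgroup acting by a conjugation on each $G_i$. For a Grushko decomposition, $\Out(G,\F)$ has finite index in $\Out(G)$.

Horbez \cite{Hor14} proved that $\Out(G,\F)$ satisfies the Tits alternative if all the groups $G_i$ and $\Out(G_i)$ do. His proof builds a small subgroup by successive extensions, so it only applies to classes that are stable under extensions. He asked \cite[Question 6.4]{Hor14} whether the theorem holds for the strong Tits alternative, and whether $\Out(G,\F^{(t)})$ satisfies the strong Tits alternative as soon as the $G_i$ do. The theorem has since been applied to graph products by Sale and Susse \cite{SS19}, and the underlying classification of subgroups was refined by Guirardel and Horbez \cite{GH22}.

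Our main result replaces the successive extensions by a direct product. For a group $A$ and $d\ge 1$, let $M_d(A):=A^{d-1}\rtimes\Aut(A)$, for the diagonal action. Thus $M_1(A)=\Aut(A)$, and $M_2(A)$ is the holomorph $\Hol(A)$.

\begin{theo}\label{intro-structure}
Assume that $k+N\ge 2$. Then every small subgroup of $\Out(G,\F)$ has a finite index subgroup that embeds into
$$\Z^r\times M_{d_1}(G_1)\times\dots\times M_{d_k}(G_k),$$
for some $r\ge 0$ and $d_1,\dots,d_k\ge 1$ with $r+d_1+\dots+d_k\le 2(k+N)-2$.
\end{theo}

Nothing is assumed about the factors or their automorphisms. The bound is optimal whenever $k\ge1$ (Remark \ref{sharp}). For $k=0$, we get another proof that small subgroups of $\Out(F_N)$ are virtually abelian.

We call a class of groups \emph{admissible} if it contains $\Z$ and is stable under isomorphisms, subgroups, finite direct products and finite index supergroups. Examples include the classes of virtually abelian, virtually nilpotent, virtually polycyclic, virtually solvable and amenable groups, and the class $\Ab$ of finitely generated virtually abelian groups.

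\begin{theo}\label{intro-iff}
Let $\C$ be an admissible class. Assume that $k+N\ge 2$ and $(k,N)\neq(2,0)$. Then $\Out(G,\F)$ satisfies the Tits alternative relative to $\C$ if and only if all the groups $\Hol(G_i)$ do.
\end{theo}

When $(k,N)=(2,0)$, the same holds with $\Aut(G_i)$ in place of $\Hol(G_i)$. For the classical alternative the criterion simplifies: if $k+N\ge 2$, then $\Out(G,\F)$ satisfies the Tits alternative if and only if all the groups $\Aut(G_i)$ do. This is strictly weaker than Horbez's hypothesis (Remark \ref{classical}).

Theorem \ref{intro-iff} explains why the first half of Horbez's question has a negative answer. Both $\Z^2$ and $GL_2(\Z)$ satisfy the strong Tits alternative, but $\Hol(\Z^2)$ contains the Heisenberg group, and hence so does $\Out(\Z^2\ast\Z)$. Such subgroups are familiar in the theory of right-angled Artin groups \cite{CV11,Day09}. The second half has a positive answer.

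\begin{theo}\label{intro-question}
If all the groups $G_i$ satisfy the strong Tits alternative, then so does $\Out(G,\F^{(t)})$.
\end{theo}

For groups with torsion, the natural decomposition is the one of Stallings and Dunwoody. A finitely generated group is \emph{accessible} if it is the fundamental group of a finite graph of groups with finite edge groups, whose vertex groups are finite or one-ended. All finitely presented groups are accessible \cite{Dun85}. We say that $\C$ \emph{ignores finite kernels} if $A\in\C\Leftrightarrow A/E\in\C$ whenever $E$ is a finite normal subgroup of $A$. This holds for $\Ab$, and for the classes of virtually nilpotent, virtually polycyclic, virtually solvable and amenable groups.

\begin{theo}\label{intro-accessible}
Let $G$ be an accessible group with more than one end, and let $G_1,\dots,G_k$ be its one-ended vertex groups. Let $\C$ be an admissible class that ignores finite kernels. If all the groups $\Hol(G_i)$ satisfy the Tits alternative relative to $\C$, then so do $\Out(G)$ and $\Aut(G)$.
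\end{theo}

In particular, if all $G_i$ and $\Out(G_i)$ satisfy the Tits alternative, then so does $\Out(G)$. Our main application is the following.

\begin{theo}\label{intro-hyp}
Let $G$ be a hyperbolic group. Then every subgroup of $\Out(G)$ or $\Aut(G)$ is either finitely generated and virtually abelian, or contains a rank two free subgroup.
\end{theo}

For torsion-free $G$, Horbez showed that small subgroups of $\Out(G)$ are virtually polycyclic \cite[Theorem 7.6]{Hor14}. Papavasileiou and Sykiotis \cite{PS21} proved the strong Tits alternative for $\Out(G)$ when $G$ is virtually free, and Fioravanti \cite{Fio25} proved the Tits alternative when $G$ is virtually special. For one-ended $G$, the group $\Out(G)$ is described in terms of mapping class groups by Levitt \cite{Lev05}, and more precisely by Had\v{z}iosmanovi\'c and Mangioni \cite{HM26}. So the main content of Theorem \ref{intro-hyp} lies in the infinitely-ended case. One cannot expect to remove torsion by passing to a finite index subgroup: by \cite{KW00}, the non-residually finite hyperbolic group announced in \cite{OAI26} yields hyperbolic groups that are not virtually torsion-free. We also remove the torsion-freeness assumption from Horbez's theorem about relatively hyperbolic groups.

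\begin{theo}\label{intro-relhyp}
Let $G$ be hyperbolic relative to a finite family of virtually polycyclic subgroups. Then $\Out(G)$ satisfies the Tits alternative relative to the class of virtually polycyclic groups.
\end{theo}

Let us explain how Theorem \ref{intro-structure} is proved. The starting point is Horbez's: a small subgroup $H$ virtually fixes the homothety class of a tree $T$ with trivial arc stabilizers, and we induct on the point stabilizers $G_v$. We record how $H$ acts on each $G_v$ \emph{together with the set of directions at $v$}. These data and the scaling factor virtually determine an element of $H$, so $H$ virtually embeds into a product $\Z\times\prod_v M_{d_v}(G_v)$.

The price is that the induction must now cover the groups $M_d(G)$, and in particular $\Aut(G)$. A small subgroup of $\Aut(G)$ meets $\Inn(G)$ in a peripheral or virtually cyclic subgroup, and we have to show that the resulting extension brings nothing new, such as a Heisenberg group. A peripheral subgroup is accounted for by one more orbit of directions. A virtually cyclic one is accounted for by a homomorphism to $\Z$. To construct it, we choose $T$ so that either $T$ is simplicial, or all $H$-periodic conjugacy classes are elliptic in $T$.

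The paper is organized as follows. Section \ref{sec-review} collects the results we quote. Section \ref{sec-frames} introduces \emph{frames}, which carry the data needed for the induction. Section \ref{sec-trees} deals with invariant trees. Theorems \ref{intro-structure} to \ref{intro-question} are proved in Section \ref{sec-induction}, Theorem \ref{intro-accessible} in Section \ref{sec-finite}, and the applications in Section \ref{sec-appli}.

\section{Review}\label{sec-review}

\subsection{Small groups}

Smallness passes to subgroups, quotients and extensions. It follows that if $\C$ is admissible, then the Tits alternative relative to $\C$ passes to subgroups, finite products and finite index supergroups. If $\C$ is also stable under quotients, it passes to quotients by small normal subgroups.

\begin{lemma}\label{small-tree}
Let $K$ be a small group acting without inversion on a simplicial tree, with finite edge stabilizers of bounded order. Then either $K$ fixes a vertex, or $K$ is virtually cyclic and contains a hyperbolic element. If edge stabilizers are trivial, the centralizer of a hyperbolic element is infinite cyclic.
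\end{lemma}

\begin{proof}
A small group fixes a vertex, an end or a pair of ends. The elliptic elements fixing a given end form a subgroup in which every finite subset fixes an edge. This subgroup is therefore finite, and it has trivial or infinite cyclic quotient in the stabilizer of the end. The first assertion follows. For the second, the centralizer acts faithfully by translations on the axis.
\end{proof}

\subsection{Free products and arational trees}

Let $(G,\F)$ be as in the introduction. We call $\F$ a \emph{free factor system}, and $\rank(G,\F):=k+N$ its \emph{rank}. Subgroups of conjugates of the $G_i$ are \emph{peripheral}. The pair $(G,\F)$ is \emph{sporadic} if $k+N\le 1$, or if $k+N=2$ and $k\ge 1$. A \emph{free factor} is a vertex stabilizer of a simplicial $G$-tree with trivial edge stabilizers in which the $G_i$ are elliptic. It is \emph{proper} if it is nonperipheral and different from $G$. A free factor is itself a free product of conjugates of some of the $G_i$ and of a finitely generated free group.

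A \emph{Grushko tree} is a minimal simplicial metric $G$-tree with trivial edge stabilizers, whose nontrivial point stabilizers are the conjugates of the $G_i$. These trees form the outer space $\mathcal O$ of Guirardel and Levitt \cite{GL07}. Its closure $\overline{\mathcal O}$, for the topology given by translation lengths, consists of minimal $G$-actions on $\R$-trees and is projectively compact \cite{Hor17}. A tree in $\overline{\mathcal O}\smallsetminus\mathcal O$ is \emph{arational} if every proper free factor is nonelliptic and acts on its minimal subtree as a Grushko tree. Two arational trees are \emph{equivalent} if there is an equivariant alignment-preserving bijection between them. They then have the same elliptic elements. A tree is \emph{mixing} if for all nondegenerate arcs $I$ and $J$, finitely many translates of $I$ cover $J$.

\begin{prop}[Horbez {\cite[Section 4.1, Lemmas 4.6 and 4.9]{Hor14}}]\label{arational}
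Let $(G,\F)$ be nonsporadic, and let $T$ be arational. Then $T$ is mixing and has trivial arc stabilizers. Each $G_i$ is the full stabilizer of a point. Outside the orbits of these $k$ points, there is at most one orbit of points with nontrivial stabilizer, and that stabilizer is infinite cyclic and nonperipheral.
\end{prop}

A \emph{direction} at $x\in T$ is a component of $T\smallsetminus\{x\}$. Let $d_x$ be the number of $G_x$-orbits of directions at $x$, and let $B(T)$ be the set of points that have a nontrivial stabilizer or at least three directions. The next statement extends the index inequality of Gaboriau and Levitt \cite{GaL95}. In it, $\rank(G_x)$ is the Kurosh rank: it is $0$ if $G_x$ is trivial, and $1$ if $G_x$ is nontrivial and either peripheral or infinite cyclic.

\begin{prop}[Horbez {\cite[Propositions 4.3 and 4.4]{Hor17}}]\label{index}
Let $T\in\overline{\mathcal O}$ have trivial arc stabilizers. The numbers $i(x):=2\rank(G_x)+d_x-2$ are nonnegative, and $\sum_{x\in T/G}i(x)\le 2\rank(G,\F)-2$. In particular, there are finitely many orbits of directions at points of $B(T)$.
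\end{prop}

The free factor graph $\mathrm{FF}$ of a nonsporadic pair is a Gromov hyperbolic graph with an action of $\Out(G,\F)$ and an equivariant map $\psi:\mathcal O\to\mathrm{FF}$ which ignores the metric \cite{GH22}.

\begin{theo}[Guirardel--Horbez]\label{GH}
Let $(G,\F)$ be nonsporadic.
\begin{enumerate}
\item A subgroup of $\Out(G,\F)$ with bounded orbits in $\mathrm{FF}$ virtually fixes the conjugacy class of a proper free factor \cite[Section 5]{GH22}.
\item The boundary $\partial_\infty\mathrm{FF}$ is equivariantly identified with the set of equivalence classes of arational trees. If $T_j\in\mathcal O$ converges to $T\in\overline{\mathcal O}$ and $\psi(T_j)$ converges to $\xi\in\partial_\infty\mathrm{FF}$, then $T$ is arational and its class is $\xi$ \cite[Theorem 3]{GH22}.
\item The homothety classes of trees in a class $\xi$ form a finite-dimensional simplex, so the stabilizer of $\xi$ virtually fixes one of them (\cite{GH19}, see also \cite[proof of Theorem 5.3]{Hor14}).
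\item On the stabilizer of the homothety class of a tree in $\overline{\mathcal O}$, the scaling factor $\lambda$ is a homomorphism to $\R_+^*$ with cyclic image \cite[Section 6]{GH22}.
\end{enumerate}
\end{theo}

\section{Frames}\label{sec-frames}

\subsection{Automorphisms of $G$-sets}

All $G$-sets in this section have finitely many orbits. Given a $G$-set $P$, an element $\gamma$ of $\Aut(G,P)$ consists of an automorphism $g\mapsto\gamma(g)$ of $G$ and a permutation $p\mapsto\gamma p$ of $P$, preserving each orbit, such that $\gamma(gp)=\gamma(g)\,\gamma p$. Each $g\in G$ defines an element $\iota(g)$, acting by conjugation on $G$ and by translation on $P$. We set $\Out(G,P):=\Aut(G,P)/\iota(G)$. A subgroup $\Gamma\subseteq\Aut(G,P)$ is \emph{full} if it contains $\iota(G)$, and we then write $[\Gamma]:=\Gamma/\iota(G)$.

The groups $M_d$ appear for the following reason, as they do in Levitt's description of the stabilizers of free splittings \cite{Lev05}.

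\begin{lemma}\label{sets}
Let $Y$ be a $G$-set with orbit representatives $y_1,\dots,y_d$, where $d\ge1$.
\begin{enumerate}
\item If $Y$ is free, then $\Out(G,Y)\cong M_d(G)$, compatibly with the projections to $\Out(G)$.
\item Let $W:=G\times\{1,\dots,d\}$ map onto $Y$ by $(g,j)\mapsto gy_j$. If $\Gamma\subseteq\Aut(G,Y)$ is full, the lifts of its elements form a full subgroup $\widehat\Gamma\subseteq\Aut(G,W)$. The map $[\widehat\Gamma]\to[\Gamma]$ is onto, and its kernel is a quotient of $\prod_jG_{y_j}$.
\end{enumerate}
In particular, if $Y$ has finite stabilizers, then $\Out(G,Y)$ is the quotient of a subgroup of $M_d(G)$ by a finite normal subgroup.
\end{lemma}

\begin{proof}
(1) Each class has a unique representative $\gamma$ fixing $y_1$. Writing $\gamma y_j=a_j^{-1}y_j$, the map $\gamma\mapsto((a_2,\dots,a_d),\gamma|_G)$ is an isomorphism onto $M_d(G)$.

(2) If $\gamma y_j=b_jy_j$, then $(g,j)\mapsto(\gamma(g)b_j,j)$ is a lift of $\gamma$. The lifts of the identity form a group isomorphic to $\prod_jG_{y_j}$, and this group surjects onto the kernel.
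\end{proof}

Let $\Gamma$ be full. It makes $G$ act, through $\iota$, on every $\Gamma$-set. A \emph{bundle} for $\Gamma$ is an equivariant map $X\to V$ between $\Gamma$-sets having finitely many $G$-orbits, each preserved by $\Gamma$. We write $X_v$ for the fiber of $v\in V$. Since $\Gamma=\iota(G)\Gamma_v$ and $\iota(G)\cap\Gamma_v=\iota(G_v)$, restriction gives a homomorphism
$$\rho_v:[\Gamma]=\Gamma_v/\iota(G_v)\to\Out(G_v,X_v).$$
We say that $\gamma\in\Gamma$ is \emph{inner at $v$} (for $X$) if its class lies in $\ker\rho_v$. This means that for some $g\in G$, the elements $\gamma$ and $\iota(g)$ agree on $v$, on $G_v$ and on $X_v$. The condition only depends on the orbit of $v$.

\subsection{Pairs and frames}

We treat two settings at once. In the \emph{free setting}, a group is \emph{negligible} if it is trivial. In the \emph{finite setting}, a group is negligible if it is finite.

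Let $G$ be a countable group acting without inversion on a simplicial tree $S$, with finite quotient graph and negligible edge stabilizers. Let $Q$ be the set of vertices whose stabilizer is not negligible. Let $Y$ be a $G$-set with negligible stabilizers and $d\ge0$ orbits, and set $P:=Q\sqcup Y$. We call $(G,P)$ a \emph{pair}. The words elliptic and hyperbolic refer to $S$, unless another tree is named.

A point of $Q$ is determined by its stabilizer. So $\Out(G,Q)$ is the group $\Out(G,\F)$ of outer automorphisms preserving each member of the set $\F$ of conjugacy classes of these stabilizers. In the free setting, $\F$ is a free factor system, and every free factor system arises in this way.

\begin{de}
Let $\Gamma\subseteq\Aut(G,P)$ be full. A \emph{frame} for $\Gamma$ consists of a full finite index subgroup $\Gamma^0\subseteq\Gamma$, a surjective bundle $X\to Q$ for $\Gamma^0$ such that $X$ has negligible $G$-stabilizers, and a homomorphism $\chi:[\Gamma^0]\to\Z^r$, such that
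$$(\chi,(\rho_q)):[\Gamma^0]\to\Z^r\times\prod_{q\in Q/G}\Out(G_q,X_q)$$
has negligible kernel. The \emph{size} of the frame is $r+|X/G|$.
\end{de}

We will build frames by two operations.

\begin{lemma}\label{assemble}
Let $\Gamma\subseteq\Aut(G,Q)$ be full. Let $Q\sqcup D\to V$ be a bundle for $\Gamma$ and $\chi_0:[\Gamma]\to\Z^{r_0}$ a homomorphism, such that $(\chi_0,(\rho_v)_{v\in V/G})$ has negligible kernel. Assume that for each $v\in V/G$, the fiber defines a pair $(G_v,Q_v\sqcup D_v)$, and the image of $\Gamma_v$ in $\Aut(G_v,Q_v\sqcup D_v)$ has a frame of size $s_v$. Then $\Gamma$ has a frame of size $r_0+\sum_v s_v$.
\end{lemma}

\begin{proof}
Choose a full finite index subgroup $\Gamma^0$ such that, for each representative $v$, the group $\Gamma^0_v$ maps into the finite index subgroup of the frame $(X^v,\chi_v)$ given at $v$. Let $X$ be the disjoint union of the induced sets $\Gamma^0\times_{\Gamma^0_v}X^v$. As a $G$-set it is $\bigsqcup_v G\times_{G_v}X^v$. It is a surjective bundle over $Q$, with $X_q=X^v_q$ for $q\in Q_v$. Put $\chi:=(\chi_0,(\chi_v\circ\rho_v))$. The resulting homomorphism is the composition of $(\chi_0,(\rho_v))$ with the homomorphisms of the frames at the points $v$, so its kernel is negligible.
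\end{proof}

\begin{de}
A pair $(G,P)$ \emph{detects hyperbolic elements} if for every hyperbolic $c\in G$, and every small subgroup $\Delta\subseteq\Aut(G,P)$ which fixes $c$ and contains $\iota(c)$, there is a homomorphism $\Delta\to\Z$ that does not vanish on $\iota(c)$.
\end{de}

Here $\iota(c)$ is central in $\Delta$. By the transfer, it is therefore enough to find such a homomorphism on a finite index subgroup of $\Delta$ containing $\iota(c)$.

\begin{lemma}\label{add-orbit}
Let $(G,P)$ be a pair that detects hyperbolic elements, and let $P'=P\sqcup Gy$ with $G_y$ negligible. Let $\Gamma\subseteq\Aut(G,P')$ be full, with $[\Gamma]$ small. If the image $\overline\Gamma$ of $\Gamma$ in $\Aut(G,P)$ has a frame of size $s$, then $\Gamma$ has a frame of size at most $s+1$.
\end{lemma}

\begin{proof}
After passing to a finite index subgroup, we may assume that the frame $(X,\chi)$ is defined on all of $\overline\Gamma$. We pull it back to $\Gamma$. We have $[\Gamma]=\Gamma_y/\iota(G_y)$, so $\Gamma_y$ is small. An element acting trivially on $G$ and fixing $y$ acts trivially on $Gy$. So $\Gamma_y$ maps isomorphically onto a subgroup $\Delta$ of $\Aut(G,P)$. Write $\bar\iota$ for the map $G\to\Aut(G,P)$, and let
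$$K:=\{g\in G\mid\bar\iota(g)\in\Delta\}.$$
This subgroup contains $G_y$ and is $\Delta$-invariant. It is small, being a central extension of a subgroup of $\Delta$. The kernel of $[\Gamma]\to[\overline\Gamma]$ is $L:=\bar\iota(K)/\bar\iota(G_y)$. It suffices to enlarge $(X,\chi)$ so that the new homomorphism has negligible kernel on $L$. If $K$ is negligible, there is nothing to do. By Lemma \ref{small-tree}, two cases remain.

Suppose that $K$ is elliptic and not negligible. It fixes a unique vertex $q$, which lies in $Q$ and is fixed by $\Delta$. Hence $gy\mapsto gq$ is a well-defined $\Gamma$-equivariant map, and $X':=X\sqcup Gy$ is a bundle over $Q$. Let $\gamma\in\Gamma_y$ have image $\bar\iota(g)$, with $g\in K$, and assume that $\gamma$ is inner at $q$ for $X'$. Then $\gamma$ agrees with some $g'\in G$ on $y$ and on a point $x\in X_q$. Since $\gamma$ fixes $y$ and acts on $X$ as $g$ does, we get $g'\in G_y$ and $g\in g'G_x$. So $g$ lies in the set $G_yG_x$, which is trivial in the free setting and finite in the finite setting. Thus $(X',\chi)$ is a frame.

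Suppose that $K$ is virtually cyclic and not elliptic. Choose a hyperbolic element $c$ generating a characteristic subgroup of $K$. The stabilizer $\Delta^1$ of $c$ has index at most $2$ in $\Delta$ and contains $\bar\iota(c)$. Let $\tau:\Delta^1\to\Z$ be nonzero on $\bar\iota(c)$. As $G_y$ is finite, $\tau$ descends to the image of $\Delta^1$ in $[\Gamma]$. The group $\Delta^1\cap\bar\iota(K)$ is the image of the centralizer of $c$ in $K$. It is virtually cyclic, and cyclic in the free setting, so $\tau$ has negligible kernel on it. Thus $(X,(\chi,\tau))$ is a frame.
\end{proof}

\section{Invariant trees}\label{sec-trees}

In this section $(G,\F)$ is a free product of rank $n\ge2$.

\subsection{Choosing the tree}

The following is a variation on the trichotomy in \cite[Theorem 5.3]{Hor14}. The point is its last assertion.

\begin{prop}\label{tree}
Let $H\subseteq\Out(G,\F)$ be small. There is a decomposition $G=A_1\ast\dots\ast A_l\ast F_{N'}$ of rank $n':=l+N'\ge2$, with each $G_i$ conjugate into some $A_j$, and a $G$-tree $T$ whose homothety class is virtually fixed by $H$, such that one of the following holds.
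\begin{enumerate}
\item[(a)] The system $\F':=\{[A_1],\dots,[A_l]\}$ is sporadic, and $T$ is the Bass--Serre tree of the one-edge splitting $A_1\ast A_2$ or $A_1\ast_{\{1\}}$.
\item[(b)] The system $\F'$ is nonsporadic, $T$ is an arational $(G,\F')$-tree, and every element whose conjugacy class has finite $H$-orbit is elliptic in $T$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the free factor systems $\F'\neq\{[G]\}$ with finite $H$-orbit, such that each $G_i$ is conjugate into a factor of $\F'$. The system $\F$ is one of them. Choose one for which $(n',N')$ is lexicographically minimal. Then $n'\ge2$, and we may assume that $H\subseteq\Out(G,\F')$. If $\F'$ is sporadic, the tree in (a) is the only Grushko tree with one orbit of edges, up to scaling, so it is invariant.

Assume that $\F'$ is nonsporadic. No proper $(G,\F')$-free factor has a conjugacy class with finite $H$-orbit. Otherwise we could put it in $\F'$ in place of the factors it contains, and decrease $(n',N')$. By Theorem \ref{GH}(1), the $H$-orbits in the free factor graph of $(G,\F')$ are unbounded. As $H$ is small, Gromov's classification of actions on hyperbolic spaces (see \cite[Theorem 1.1]{Hor14}) shows that $H$ virtually fixes a point $\xi$ of its limit set. By Theorem \ref{GH}(3), it virtually fixes the homothety class of an arational tree $T$ in the class $\xi$.

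Let $S_0$ be a Grushko $(G,\F')$-tree with edges of length $1$, and choose $\Phi_j\in H$ with $\psi(S_0\cdot\Phi_j)\to\xi$. After extraction, there are $t_j>0$ such that $t_jS_0\cdot\Phi_j$ converges to a tree $T_0$. By Theorem \ref{GH}(2), $T_0$ is arational and equivalent to $T$.

The tree $T_0$ has arbitrarily small positive translation lengths. Indeed, as it is mixing, every nondegenerate arc $I$ contains infinitely many branch points. By Proposition \ref{index}, two of them carry directions that point the same way along $I$ and lie in the same orbit. An element sending one to the other is hyperbolic, with translation length at most the length of $I$. On the other hand, nonzero translation lengths in $t_jS_0\cdot\Phi_j$ are at least $t_j$. Hence $t_j\to0$.

If the conjugacy class of $c$ has finite $H$-orbit, the translation length of $c$ in $S_0\cdot\Phi_j$ is bounded. So $c$ is elliptic in $T_0$, and therefore in $T$.
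\end{proof}

\subsection{The action on directions}\label{sec-setup}

Let $\Gamma\subseteq\Aut(G,Q)$ be full with $H=[\Gamma]$ small, and let $T$ be given by Proposition \ref{tree}. We identify $G$ with $\iota(G)$. After passing to a full finite index subgroup, the $G$-action on $T$ extends to an action of $\Gamma$ by homotheties, and $\Gamma$ preserves each $G$-orbit of directions at points of $B(T)$. The ratio $\lambda:[\Gamma]\to\R_+^*$ is trivial in case (a), and has cyclic image in case (b).

Let $V$ be the set of points with nontrivial stabilizer, and $D$ the set of directions at points of $V$. The group $G$ acts freely on $D$. Sending each conjugate of a factor $G_i$ to its fixed point gives a bundle $Q\sqcup D\to V$. The orbits in $V$ are represented by points $v_1,\dots,v_l$ with $G_{v_j}=A_j$, and possibly, in case (b), by a point $v_0$ with nonperipheral cyclic stabilizer. Each $(G_v,Q_v\sqcup D_v)$ is a pair in the free setting, with $D_v\neq\emptyset$. If $n_j$ denotes the rank of $A_j$ for the system induced by $\F$, then
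\begin{equation}\label{ranks}
n=n_1+\dots+n_l+N'.
\end{equation}
In particular, all these pairs have rank less than $n$.

The next lemma is a form of a theorem of Guirardel and Levitt, quoted in \cite[Theorem 3.2]{Hor14}; see also \cite[Section 6]{GH22}. We include a proof. Note that an isometry which fixes a direction at $x$ fixes an initial subarc of every arc leaving $x$ in that direction.

\begin{lemma}\label{rigid}
If $\gamma\in\Gamma$ satisfies $\lambda(\gamma)=1$ and is inner at every point of $V$ for $D$, then $\gamma\in G$.
\end{lemma}

\begin{proof}
For each $x\in B(T)$, some $g_x\in G$ agrees with $\gamma$ on $x$ and on all directions at $x$. For $x\in V$ this is the hypothesis. If $G_x$ is trivial, it holds because $\gamma$ preserves orbits of directions and only one element of $G$ sends $x$ to $\gamma x$. Pick $x_0\in B(T)$. Multiplying $\gamma$ by $g_{x_0}^{-1}$, we may assume that $\gamma$ fixes all directions at $x_0$.

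Let $y\in T$, and let $[x_0,z]$ be the largest subsegment of $[x_0,y]$ fixed by $\gamma$. We claim that $\gamma$ fixes all directions at $z$. We may assume $z\neq x_0$, so that $\gamma$ fixes the direction at $z$ towards $x_0$. If $z\in B(T)$, then $g_z$ fixes this direction too, so $g_z=1$. Otherwise there are at most two directions at $z$. The claim follows in both cases, and maximality then forces $z=y$. So $\gamma$ acts trivially on $T$. Since $G$ acts faithfully, $\gamma=1$.
\end{proof}

The following improvement is only needed for the optimal bound in Theorem \ref{intro-structure}.

\begin{lemma}\label{redundant}
Assume that $T$ is arational, that there is no point $v_0$, and that $m:=|D/G|>n'$. Then there is an orbit $G\delta\subseteq D$ such that $D':=D\smallsetminus G\delta$ still surjects onto $V$, and Lemma \ref{rigid} holds with $D'$ in place of $D$.
\end{lemma}

\begin{proof}
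We start with an observation from \cite[Section 6]{GH22}. If $\lambda(\gamma)=1$, every segment can be subdivided into finitely many arcs, on each of which $\gamma$ agrees with an element of $G$. Indeed, $\gamma$ agrees with some $g\in G$ on a direction at a point of $B(T)$, hence on an arc $I$. It agrees with $\gamma(h)gh^{-1}$ on $hI$, and $T$ is mixing.

Assume that the lemma fails. Say that an interior point $z$ of a segment $J$ is \emph{mixed} if $z\in V$ and the two directions of $J$ at $z$ lie in different $G$-orbits. We claim that every segment has finitely many mixed points.

Let $\delta$ be a direction at a point $v\in V$ with $d_v\ge2$. By assumption, some $\gamma\in\Gamma\smallsetminus G$ with $\lambda(\gamma)=1$ is inner at every point for $D\smallsetminus G\delta$. By Lemma \ref{rigid}, it is not inner for $D$ at the points $z\in Gv$. For such a point $z$, choose $g_z\in G$ so that $g_z^{-1}\gamma$ fixes $z$, centralizes $G_z$, and fixes all directions at $z$ outside $G\delta$. The remaining directions at $z$ form a single $G_z$-orbit, so $g_z^{-1}\gamma$ fixes none of them. Now suppose that exactly one of the two directions of $J$ at $z$ lies in $G\delta$. As arc stabilizers are trivial, $\gamma$ does not agree with a single element of $G$ on a neighborhood of $z$ in $J$. By the observation, $J$ has finitely many such points. The claim follows by letting $G\delta$ vary.

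Write $\delta_z(x)$ for the direction at $z$ containing $x$, and $[\delta]$ for the basis vector of $\Z^{D/G}$ given by the orbit of $\delta$. For $x,y\in T\smallsetminus V$, let
$$b(x,y):=\sum_{z\in V}\big([\delta_z(y)]-[\delta_z(x)]\big).$$
Only the mixed points of $[x,y]$ contribute, so the sum is finite. The function $b$ is $G$-invariant, and $b(x,y)+b(y,w)=b(x,w)$. Hence $\varphi(g):=b(x,gx)$ defines a homomorphism $G\to\Z^{D/G}$ that does not depend on $x$. Since $V$ is countable, $x$ can be chosen in any nondegenerate arc.

If $g\neq1$ fixes $v\in V$, take $x$ such that $[v,x]$ has no mixed point. Then $[x,gx]$ has none either, so $\varphi(g)=0$. Thus $\varphi$ kills every $A_j$, and its image has rank at most $N'$. Next, let $\delta,\delta'$ be distinct directions at $v\in V$, and let $I,I'$ be arcs with no mixed point leaving $v$ in these directions. As $T$ is mixing, there are $g\in G$ and an interior point $x\notin V$ of $I$ such that $gx$ is interior to $I'$. Then $\varphi(g)=[\delta']-[\delta]$. These differences span a group of rank $m-l$. So $m\le l+N'=n'$, a contradiction.
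\end{proof}

\section{The inductive argument}\label{sec-induction}

\subsection{Existence of frames}

Let $(G,P)$ be a pair in the free setting, with $P=Q\sqcup Y$. Let $n\ge1$ be the rank of $(G,\F)$, and $d$ the number of orbits in $Y$.

\begin{prop}\label{detect-free}
The pair $(G,P)$ detects hyperbolic elements, unless $G\cong\Z$ and $P=\emptyset$.
\end{prop}

\begin{proof}
Let $c$ and $\Delta$ be as in the definition. We induct on $n$. If $n=1$, then $G\cong\Z$ and $Q=\emptyset$, so $Y\neq\emptyset$. The group $\Delta$ acts trivially on $G$, so it acts by translations on an orbit $Gy\cong\Z$. This gives the required homomorphism.

Let $n\ge2$. Projecting $\Delta$ to $\Aut(G,Q)$, we may assume that $Y=\emptyset$. We apply Section \ref{sec-setup} to $\Gamma:=\iota(G)\Delta$, replacing $\Delta$ by a finite index subgroup containing $\iota(c)$. The conjugacy class of $c$ is $\Gamma$-invariant. So if $c$ is hyperbolic in $T$, we are in case (a) of Proposition \ref{tree}. Then $\Delta$ acts by simplicial translations on the axis of $c$, and we are done. Otherwise $c$ fixes a unique point $v\in V$, which is fixed by $\Delta$. We then apply the induction hypothesis to the image of $\Delta$ in $\Aut(G_v,Q_v\sqcup D_v)$. This is possible because $c$ is nonperipheral in $G_v$ and $D_v\neq\emptyset$.
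\end{proof}

\begin{theo}\label{frame-free}
Assume that $n\ge2$ or $d\ge1$. Then every full subgroup $\Gamma\subseteq\Aut(G,P)$ with $[\Gamma]$ small has a frame of size at most $2n-2+d$.
\end{theo}

\begin{proof}
We induct on $n$. Let $n=1$. If $G$ is peripheral, then $Q$ is a point, and $X=Y$ gives a frame of size $d$. Otherwise $G\cong\Z$ and $Q=\emptyset$. Then $\Out(G,P)\cong\Z^{d-1}\rtimes\Z/2\Z$, and there is a frame of size $d-1$.

Let $n\ge2$. By Lemma \ref{add-orbit} and Proposition \ref{detect-free}, it is enough to treat the case $d=0$. We use the notation of Section \ref{sec-setup}. In case (a), let $r_0=0$. In case (b), let $r_0=1$, and let $\chi_0$ be $\lambda$ followed by an embedding of its image into $\Z$. Let $m:=d_{v_1}+\dots+d_{v_l}$. We apply Proposition \ref{index} to $(G,\F')$, for which each $G_{v_j}$ has rank $1$. It gives $m\le 2n'-2$, and $m+d_{v_0}\le 2n'-2$ if $v_0$ exists.

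Set $D':=D$, except when we are in case (b), there is no point $v_0$, and $m=2n'-2$. In that situation $l\ge1$, so $n'\ge3$ because $\F'$ is nonsporadic. Hence $m>n'$, and we take the set $D'$ given by Lemma \ref{redundant}. Let $d'_j\ge1$ be the number of orbits in $D'_{v_j}$. Let $s_0:=d_{v_0}-1$ if $v_0$ exists, and $s_0:=0$ otherwise. In all cases,
\begin{equation}\label{count}
r_0+s_0+d'_1+\dots+d'_l\le 2n'-2.
\end{equation}

By Lemmas \ref{rigid} and \ref{redundant}, the homomorphism $(\chi_0,(\rho_v))$ associated to the bundle $Q\sqcup D'\to V$ is injective. By induction there is a frame of size at most $2n_j-2+d'_j$ at $v_j$ for $1\le j\le l$. At $v_0$ there is one of size $s_0$, by the case $G\cong\Z$. Lemma \ref{assemble} gives a frame for $\Gamma$. By \eqref{count} and \eqref{ranks}, its size is at most
$$2n'-2+\sum_{j=1}^l(2n_j-2)=2n-2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-structure}]
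Apply Theorem \ref{frame-free} with $d=0$ to the preimage of the subgroup in $\Aut(G,Q)$. The fiber of the frame above $G_i$ is a free $G_i$-set with $d_i\ge1$ orbits, so Lemma \ref{sets}(1) concludes.
\end{proof}

\begin{remark}\label{sharp}
Let $k\ge1$, and take all $G_i$ infinite cyclic, with $G_1=\langle a\rangle$. We can conjugate each other factor by a power of $a$, and multiply each basis element of $F_N$ by powers of $a$ on both sides. This gives a subgroup $\Z^{2N+k-2}$ of $\Out(G,\F)$. As $M_d(\Z)$ is virtually $\Z^{d-1}$, any virtual embedding of this subgroup as in Theorem \ref{intro-structure} has $r+\sum_id_i\ge2(k+N)-2$.
\end{remark}

\subsection{A criterion for the Tits alternative}

Let $R_i\subseteq\Out(G_i)$ be subgroups, with preimages $\widetilde R_i\subseteq\Aut(G_i)$. Let $\Out(G,\F^{\mathcal R})$ consist of the elements of $\Out(G,\F)$ that induce an element of $R_i$ on each $G_i$. Theorem \ref{intro-iff} is the case $R_i=\Out(G_i)$ of the following.

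\begin{theo}\label{iff}
Let $\C$ be admissible and $k+N\ge2$. Set $\Lambda_i:=\widetilde R_i$ if $(k,N)=(2,0)$, and $\Lambda_i:=G_i\rtimes\widetilde R_i$ otherwise. Then $\Out(G,\F^{\mathcal R})$ satisfies the Tits alternative relative to $\C$ if and only if every $\Lambda_i$ does.
\end{theo}

\begin{proof}
The embedding of Theorem \ref{intro-structure} is compatible with the maps to $\Out(G_i)$, by construction. So a small subgroup of $\Out(G,\F^{\mathcal R})$ virtually embeds into $\Z^r\times\prod_i(G_i^{d_i-1}\rtimes\widetilde R_i)$. If $(k,N)=(2,0)$, the bound forces $d_1=d_2=1$. In all cases, the $i$-th factor embeds into a finite power of $\Lambda_i$. This proves sufficiency.

For necessity, we embed $\Lambda_1$ into $\Out(G,\F^{\mathcal R})$; the other factors are treated alike. If $G=G_1\ast G_2$, extend $\alpha\in\widetilde R_1$ by the identity on $G_2$. If $G=G_1\ast\langle t\rangle$, let $(a,\alpha)$ act by $\alpha$ on $G_1$ and by $t\mapsto ta$. If $k+N\ge3$, group the remaining factors and basis elements to write $G=G_1\ast B_1\ast B_2$ with $B_1,B_2$ nontrivial. Let $(a,\alpha)$ act by $\alpha$ on $G_1$, trivially on $B_1$, and by $b\mapsto a^{-1}ba$ on $B_2$. These formulas define injective homomorphisms to $\Aut(G)$. If an automorphism in the image is the conjugation by $g$, then $g$ normalizes $G_1$, so $g\in G_1$. Looking at $G_2$, $t$ or $B_1$ respectively, we get $g=1$.
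\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-question}]
If $k+N\le1$, the group is finite. Otherwise, take all $R_i$ trivial in Theorem \ref{iff}. The map $(a,b)\mapsto(ab^{-1},\ad_b)$ is a surjection $G_i\times G_i\to G_i\rtimes\Inn(G_i)$ with central kernel. Since the class of virtually abelian groups is admissible and stable under quotients, $\Lambda_i$ satisfies the strong Tits alternative.
\end{proof}

The same proof works for every admissible class that is stable under quotients.

\begin{remark}\label{classical}
For any group $A$, the homomorphism
\begin{equation}\label{hol}
\Hol(A)\to\Aut(A)\times\Aut(A),\qquad(a,\alpha)\mapsto(\ad_a\circ\alpha,\alpha)
\end{equation}
has the center of $A$ as its kernel. So $\Hol(A)$ satisfies the classical Tits alternative if and only if $\Aut(A)$ does. This holds when $A$ and $\Out(A)$ satisfy it, but the converse fails. Indeed, Bumagin and Wise \cite{BW05} realize every finitely presented group as $\Out(A)$, where $A$ is a normal subgroup of a hyperbolic group and all automorphisms of $A$ are induced by conjugation in that group.
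\end{remark}

For $\Out(F_N)$, the index of the abelian subgroup is known to be bounded in terms of $N$ \cite{BFH04}. Our argument gives no such bound, because it does not control the finite orbits in Proposition \ref{tree}.

\begin{question}
Can the index in Theorem \ref{intro-structure} be bounded in terms of $k+N$?
\end{question}

\section{Splittings over finite groups}\label{sec-finite}

We now work in the finite setting. We reduce to free products by looking at the normalizers of the smallest edge groups. This uses the tree of cylinders of Guirardel and Levitt \cite{GL11}, which they applied to splittings over finite groups in \cite[Section 7]{GL15}.

\subsection{Cylinders}\label{sec-cyl}

Assume that $G$ is not elliptic. If an edge joins two vertices in distinct orbits and has the same stabilizer as one of them, we collapse its orbit. This changes neither $Q$ nor the elliptic subgroups, so we may assume that there is no such edge. Let $m$ be the least order of an edge stabilizer.

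Suppose first that some vertex stabilizer $E$ has order $m$. Then all neighbors of this vertex lie in its orbit and have stabilizer $E$. So $E$ is normal, $G/E$ is a finitely generated free group, and $Q=\emptyset$. We call this the \emph{finite-by-free case}. Here $E$ is characteristic. Also $\Out(G)\to\Out(G/E)$ has finite kernel, since only finitely many automorphisms send each generator into its own $E$-coset.

From now on in this subsection, assume that all vertex stabilizers have order greater than $m$. Let $S_1$ be obtained from $S$ by collapsing all edges whose stabilizer has order greater than $m$. Let $V$ be its vertex set, and let $S_v\subseteq S$ be the preimage of $v\in V$. The $G_v$-tree $S_v$ has fewer orbits of edges than $S$. A subgroup of order greater than $m$ fixes at most one vertex of $S_1$.

\begin{lemma}\label{invariance}
The group $\Aut(G,Q)$ permutes the vertex stabilizers of $S_1$, and also the set $\E$ of its edge stabilizers.
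\end{lemma}

\begin{proof}
Let $\gamma\in\Aut(G,Q)$ and $v\in V$. For a vertex $u$ of $S_v$, the group $\gamma(G_u)$ is finite or is a vertex stabilizer of $S$. So it fixes a unique vertex of $S_1$. Adjacent vertices $u,u'$ of $S_v$ give the same vertex, because $|G_u\cap G_{u'}|>m$. This vertex $v'$ is therefore independent of $u$, so $\gamma(G_v)\subseteq G_{v'}$. Applying this to $\gamma^{-1}$ gives equality. Finally, $\E$ is the set of subgroups of order $m$ lying in two distinct vertex stabilizers.
\end{proof}

So $\Aut(G,Q)$ acts on $V$, and the natural map $Q\to V$ is equivariant. For $E\in\E$, let $S_E\subseteq S_1$ be the fixed subtree of $E$, let $V_E$ be its vertex set, and let $N_E$ be the normalizer of $E$ in $G$. The group $L_E:=N_E/E$ acts on $S_E$ with trivial edge stabilizers. It has finitely many orbits of edges, because an element sending an edge of $S_E$ into $S_E$ normalizes $E$. Thus $(L_E,V_E)$ is a pair in the free setting.

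The subtrees $S_E$ cover $S_1$, and two of them share at most one vertex. So joining $E$ to each $v\in V_E$ defines a bipartite tree $S_c$ with vertex set $V\sqcup\E$. The group $\Aut(G,Q)$ acts on $S_c$, and $S_c/G$ is finite.

\begin{lemma}\label{cylinders}
Let $\Gamma\subseteq\Aut(G,Q)$ be full with $[\Gamma]$ small. After passing to a full finite index subgroup, there is a surjective bundle $D\to V$ such that $D$ has finite $G$-stabilizers, and a homomorphism $\chi_0:[\Gamma]\to\Z^{r_0}$, such that $(\chi_0,(\rho_v))$ has finite kernel.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ acts trivially on $S_c/G$. For each $E$ in a set of representatives of $\E/G$, the image of $\Gamma_E$ in $\Aut(L_E,V_E)$ is full. Its image in $\Out(L_E,V_E)$ is a quotient of $[\Gamma]$, so it is small. Theorem \ref{frame-free} provides a frame. Indeed, if $L_E$ has rank $1$, then some vertex of $S_E$ has trivial stabilizer in $L_E$, and if $L_E$ is trivial the empty frame will do. We add to this frame one point above each vertex with trivial stabilizer. This gives a free $L_E$-set $D^E$ mapping onto $V_E$, together with a homomorphism $\chi_E$.

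As in Lemma \ref{assemble}, we pass to a finite index subgroup and induce. We get a $\Gamma$-set $D=\bigsqcup_{E\in\E}D^E$ with equivariant maps onto $\E$ and onto $V$. Points of $D^E$ have $G$-stabilizer $E$. Let $\chi_0$ be the product of the $\chi_E$ over the representatives.

Let $\gamma$ represent an element of the kernel. For each $v\in V$, choose $g_v\in G$ such that $\gamma$ and $\iota(g_v)$ agree on $v$, $G_v$ and $D_v$. We claim that
\begin{equation}\label{adjacent}
g_v^{-1}g_w\in E\quad\text{for all }E\in\E\text{ and }v,w\in V_E.
\end{equation}
Multiplying $\gamma$ on both sides by elements of $\iota(G)$, we may assume that $E$ is one of the representatives and that $\gamma(E)=E$. For $v\in V_E$, pick $x\in D^E\cap D_v$. Then $g_vx=\gamma x\in D^E$, so $g_v\in N_E$. Hence the image of $\gamma$ in $\Aut(L_E,V_E)$ is inner at every vertex for $D^E$, and it is killed by $\chi_E$. By the defining property of a frame in the free setting, this image is $\iota(gE)$ for some $g\in N_E$. So $g_vx=gx$, and $g_v\in gE$. This proves \eqref{adjacent}.

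Fix $v\in V$ and $x\in D_v$, and normalize $\gamma$ so that $g_v=1$. By \eqref{adjacent}, each $g_w$ lies in the product $\Pi_w$ of the edge stabilizers along $[v,w]$. This is a finite set that does not depend on $\gamma$. So there are finitely many possibilities for $\gamma$ on each $G_w$. For $t\in G$ we have $\gamma(t)x=\gamma(tx)=g_{tv}tx$, so $\gamma(t)$ lies in the finite set $\Pi_{tv}\,t\,G_x$. Since $G$ is generated by finitely many vertex stabilizers and finitely many elements, there are finitely many possibilities for $\gamma$.
\end{proof}

\subsection{Existence of frames}

\begin{prop}\label{detect-finite}
A pair $(G,P)$ in the finite setting detects hyperbolic elements, unless $G$ is virtually cyclic and $P=\emptyset$.
\end{prop}

\begin{proof}
Let $c$ and $\Delta$ be as in the definition. We induct on the number of orbits of edges of $S$. If $G$ is virtually cyclic, then $\langle c\rangle$ acts freely on $P\neq\emptyset$ with finitely many orbits. A finite index subgroup of $\Delta$ containing $\iota(c)$ acts by translations on one of these orbits, and we are done.

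Otherwise we may assume that $P=Q$. In the finite-by-free case, apply Proposition \ref{detect-free} to the image of $\Delta$ in $\Aut(G/E)$. In the remaining case, apply Lemma \ref{cylinders} to $\iota(G)\Delta$, passing to a finite index subgroup of $\Delta$ that contains $\iota(c)$. If $c$ is hyperbolic in $S_c$, then $\Delta$ acts by translations on its axis. If $c$ fixes a vertex $v\in V$, this vertex is unique, hence fixed by $\Delta$. We then apply the induction hypothesis to $(G_v,Q_v\sqcup D_v)$ and the tree $S_v$. Otherwise $c$ fixes a unique vertex $E\in\E$ of $S_c$, and it is hyperbolic in $S_E$. Then $\Delta$ fixes $E$, and we apply Proposition \ref{detect-free} to $(L_E,V_E)$.
\end{proof}

\begin{theo}\label{frame-finite}
Let $(G,P)$ be a pair in the finite setting. Assume that $G$ is not elliptic, or that $Y\neq\emptyset$. Then every full subgroup $\Gamma\subseteq\Aut(G,P)$ with $[\Gamma]$ small has a frame.
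\end{theo}

\begin{proof}
We induct on the number of orbits of edges of $S$. If $G$ is finite, so is $[\Gamma]$. If $G$ is infinite and elliptic, then $Q$ is a point, and we take $X=Y$. If $G$ is virtually cyclic and not elliptic, then $Q=\emptyset$ and $\Out(G)$ is finite. By Lemma \ref{sets}, the group $\Out(G,Y)$ then belongs to $\Ab$, so there is a frame with $X=\emptyset$.

In all other cases, Lemma \ref{add-orbit} and Proposition \ref{detect-finite} reduce us to $Y=\emptyset$. In the finite-by-free case, we pull back a frame given by Theorem \ref{frame-free} for $G/E$. Otherwise, let $D$ and $\chi_0$ be given by Lemma \ref{cylinders}. The homomorphism associated to the bundle $Q\sqcup D\to V$ also has finite kernel. The induction hypothesis applies to each pair $(G_v,Q_v\sqcup D_v)$, since $D_v\neq\emptyset$. Lemma \ref{assemble} concludes.
\end{proof}

\begin{cor}\label{cor-finite}
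Let $(G,P)$ be as in Theorem \ref{frame-finite}, and let $G_1,\dots,G_k$ represent the conjugacy classes of infinite vertex stabilizers. Let $\C$ be an admissible class that ignores finite kernels. If every $\Hol(G_i)$ satisfies the Tits alternative relative to $\C$, then so does $\Out(G,P)$.
\end{cor}

\begin{proof}
By Theorem \ref{frame-finite} and Lemma \ref{sets}, a small subgroup has a finite index subgroup which maps, with finite kernel, onto the quotient of a subgroup of $\Z^r\times\prod_iM_{d_i}(G_i)$ by a finite normal subgroup. That subgroup of the product is small, and $M_{d_i}(G_i)$ embeds into a finite power of $\Hol(G_i)$. So all these groups belong to $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-accessible}]
Let $S$ be the Bass--Serre tree of the decomposition. The conjugates of the $G_i$ are the maximal one-ended subgroups of $G$, so $\Out(G,Q)$ has finite index in $\Out(G)$. If $Y$ is a single free orbit, then $\Out(G,Q\sqcup Y)\cong\Aut(G,Q)$, which has finite index in $\Aut(G)$. Apply Corollary \ref{cor-finite} to these two groups.
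\end{proof}

Taking $k=0$ and $Y$ free in Corollary \ref{cor-finite}, we also get the following.

\begin{cor}\label{virtually-free}
If $A$ is finitely generated and virtually free, then $M_d(A)$ satisfies the Tits alternative relative to $\Ab$ for all $d\ge1$. \qed
\end{cor}

\section{Applications}\label{sec-appli}

\subsection{One-ended groups}

Let $A$ be one-ended, and hyperbolic relative to a finite family of virtually polycyclic subgroups. We may assume that none of them is virtually cyclic. Let $\C:=\Ab$ if the family is empty, that is, if $A$ is hyperbolic. Otherwise let $\C$ be the class of virtually polycyclic groups. Both classes are admissible, are stable under quotients, and ignore finite kernels.

Small subgroups of $A$ are virtually cyclic or parabolic, so $A$ satisfies the Tits alternative relative to $\C$. Recall also that the outer automorphism group of a virtually polycyclic group satisfies the Tits alternative relative to virtually polycyclic groups (see \cite[proof of Theorem 7.6]{Hor14}). We use the canonical JSJ decomposition in the following form.

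\begin{theo}[Bowditch \cite{Bow98}, Levitt \cite{Lev05}, Guirardel--Levitt {\cite[Sections 3 and 4]{GL15}}]\label{jsj}
Assume that $A$ is neither virtually polycyclic nor virtually a closed surface group. Then $A$ acts without inversion and with finite quotient on a simplicial tree $T$, and this action extends to a finite index subgroup $\Aut^0(A)\supseteq\Inn(A)$ of $\Aut(A)$. Edge stabilizers in $A$ are virtually cyclic or parabolic. Each vertex stabilizer $A_v$ is either finitely generated and virtually free, or parabolic, or \emph{rigid}, meaning that the stabilizer of $v$ in $\Aut^0(A)$ has finite image in $\Out(A_v)$.
\end{theo}

\begin{prop}\label{one-ended}
The group $\Out(A)$ satisfies the Tits alternative relative to $\C$.
\end{prop}

\begin{proof}
The virtually polycyclic case was recalled above. Suppose that $A$ is virtually a closed hyperbolic surface group, and let $A_0$ be a characteristic orientable surface subgroup of finite index. If $\alpha\in\Aut(A)$ is trivial on $A_0$, then every $a^{-1}\alpha(a)$ lies in the centralizer of $A_0$, which is finite. So $\Aut(A)\to\Aut(A_0)$ has finite kernel. The quotient of $\Aut(A)$ by the conjugations by elements of $A_0$ therefore maps with finite kernel onto $\Out(A)$, and with finite kernel into $\Out(A_0)$. The latter satisfies the Tits alternative relative to $\Ab$ by \cite{Iva84,McC85,BLM83}.

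Otherwise let $T$ be as in Theorem \ref{jsj}. If $T$ is a point, then $A$ is rigid and $\Out(A)$ is finite. So assume that the set $Y$ of edges is nonempty, and let $H\subseteq\Out(A)$ be small. After passing to a finite index subgroup, its preimage $\Gamma\subseteq\Aut(A)$ acts on $T$, and acts trivially on $T/A$. We view $\Gamma$ as a full subgroup of $\Aut(A,Y)$, and take $W$ and $\widehat\Gamma$ as in Lemma \ref{sets}(2). The group $[\widehat\Gamma]$ surjects onto $H$, and it is small because edge stabilizers are small.

The pairs $(w,v)$, where $w\in W$ lies above an edge with endpoint $v$, form a bundle over the vertex set of $T$. Its fibers are free, so we get a homomorphism
$$[\widehat\Gamma]\to\prod_{v\in T/A}M_{d_v}(A_v).$$
It is injective. Indeed, let $\gamma$ agree with $\iota(g_v)$ on the fiber of each vertex $v$. If $w$ lies above the edge $vv'$, then $g_vw=\gamma w=g_{v'}w$, so $g_v=g_{v'}$. Hence $\gamma$ agrees with a single element $g\in A$ on the free set $W$, which forces $\gamma=\iota(g)$.

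It remains to see that the image in each factor belongs to $\C$. If $A_v$ is virtually free, this is Corollary \ref{virtually-free}. If $A_v$ is parabolic, it holds because virtually polycyclic groups are stable under extensions. If $A_v$ is rigid, the image is virtually contained in $A_v^{d_v-1}\rtimes\Inn(A_v)$. This is a quotient of $A_v^{d_v}$ by a central subgroup, so it satisfies the Tits alternative relative to $\C$. Thus $[\widehat\Gamma]\in\C$, and $H\in\C$.
\end{proof}

\subsection{Automorphisms of hyperbolic groups}

The next lemma plays the role of Proposition \ref{detect-free} for one-ended factors. Its proof adapts the classical construction of a translation number from an invariant measure.

\begin{lemma}\label{aut-hyp}
Let $A$ be a one-ended hyperbolic group. Then $\Aut(A)$ and $\Hol(A)$ satisfy the Tits alternative relative to $\Ab$.
\end{lemma}

\begin{proof}
The center of $A$ is finite, so by \eqref{hol} it suffices to treat $\Aut(A)$. Let $\Delta\subseteq\Aut(A)$ be small. Its image in $\Out(A)$ belongs to $\Ab$ by Proposition \ref{one-ended}. The group $K:=\{a\in A\mid\ad_a\in\Delta\}$ is small, hence virtually cyclic. So $\Delta$ is virtually polycyclic, and in particular finitely generated and amenable. If $K$ is finite, we are done. Otherwise, after passing to a subgroup of index at most $2$, we may assume that $\Delta$ fixes an element $c\in K$ of infinite order and contains $\ad_c$.

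The group $\langle c\rangle$ acts properly and cocompactly on $\Omega:=\partial_\infty A\smallsetminus\{c^{\pm\infty}\}\neq\emptyset$. The group $\Delta$ acts on $\Omega$ by homeomorphisms commuting with $c$. Choose a continuous compactly supported function $f$ on $\Omega$ with $\sum_{j\in\Z}f(c^{-j}\xi)=1$ for all $\xi$, and set $b(\xi):=\sum_jjf(c^{-j}\xi)$. Then $b(c\xi)=b(\xi)+1$. So for $\alpha\in\Delta$, the function $b\circ\alpha-b$ descends to the compact space $\Omega/\langle c\rangle$. Let $\nu$ be a $\Delta$-invariant probability measure on this space. Then
$$\tau(\alpha):=\int(b\circ\alpha-b)\,d\nu$$
defines a homomorphism $\Delta\to\R$ with $\tau(\ad_c)=1$. The resulting map $\Delta\to\Out(A)\times\R$ has finite kernel, and its image is finitely generated and virtually abelian. Hence $\Delta\in\Ab$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-hyp}]
We may assume that $G$ is infinite. If $G$ is one-ended, apply Proposition \ref{one-ended} and Lemma \ref{aut-hyp}. Otherwise, $G$ is accessible because it is finitely presented. Its one-ended vertex groups are quasiconvex, hence hyperbolic. Lemma \ref{aut-hyp} shows that Theorem \ref{intro-accessible} applies with $\C=\Ab$.
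\end{proof}

\subsection{Outer automorphisms of relatively hyperbolic groups}

\begin{proof}[Proof of Theorem \ref{intro-relhyp}]
Let $\C$ be the class of virtually polycyclic groups. The group $G$ is finitely presented, hence accessible. We may assume that $G$ is infinite, and by Proposition \ref{one-ended} that it has more than one end. Its one-ended vertex groups $G_i$ are relatively quasiconvex \cite[Section 3]{GL15}, so they are hyperbolic relative to finitely many virtually polycyclic subgroups. By Proposition \ref{one-ended}, both $G_i$ and $\Out(G_i)$ satisfy the Tits alternative relative to $\C$. As $\C$ is stable under extensions and quotients, so does $\Hol(G_i)$. Theorem \ref{intro-accessible} concludes.
\end{proof}

\end{document}
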